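\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{\mathcal H}
\newcommand{\D}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Level sets of fractional Sobolev functions: a covering proof]{Level sets of fractional Sobolev functions:\\ a direct covering proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lellis, Chang, and Mayboroda proved that, if $\Omega\subset\R^n$ is open, $0<s<1$, $1\le p<\infty$, and $f\in W^{s,p}(\Omega)$, then a.e. level set of $f$ is $\Ha^{n-s}$-null and the graph of $f$ is $\Ha^{n+1-s}$-null. We give a short proof of both statements by writing down a cover of the graph. The only tools are Jensen's inequality, Tonelli's theorem, and geometric series.
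\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the size of the level sets of real functions in the fractional Sobolev spaces $W^{s,p}$. For an $s$-H\"older function on a cube of $\R^n$, the coarea inequality \cite[Theorem 2.10.25]{Federer} implies that a.e. level set has finite $\Ha^{n-s}$ measure, cf. \cite[Appendix A]{DCM}. Motivated by intermittency in turbulence, De Lellis, Chang, and Mayboroda \cite{DCM} found the counterpart of this fact in $W^{s,p}$. Since functions in this class may be discontinuous, their level sets are defined through averages.

\begin{definition}\label{d:level}
Let $\Omega\subset\R^n$ be open and $f\in L^1_{\rm loc}(\Omega)$. We write $f_{x,r}$ for the average of $f$ on the ball $B_r(x)$ and, for $y\in\R$, we set
\[
\{f=y\}:=\Bigl\{x\in\Omega:\ \liminf_{r\downarrow0}f_{x,r}\le y\le\limsup_{r\downarrow0}f_{x,r}\Bigr\}\,.
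\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{DCM}}]\label{t:main}
Let $n\ge1$, $0<s<1$, and $1\le p<\infty$. For every open $\Omega\subset\R^n$ and every $f\in W^{s,p}(\Omega)$,
\[
\Ha^{n-s}(\{f=y\})=0\qquad\mbox{for a.e. $y\in\R$.}
\]
\end{theorem}

The proof in \cite{DCM}, the only one we know of, is potential-theoretic. The non-Lebesgue points are discarded using the fine theory of Besov functions. A capacity estimate is derived from Frostman's lemma, the Littlewood--Paley decomposition, and Besov duality. This estimate is applied to truncations of $f$, following Mal\'y, Swanson, and Ziemer \cite{MSZ}, to bound the measure of the graph. A rescaling and the coarea inequality then give the theorem.

Our proof needs none of these results, treats all $p$ at once, and does not distinguish Lebesgue points from the others. To a dyadic cube of side $\ell$ we attach the range of the averages of $f$ at that location and scale, enlarged by a small multiple of $\ell^s$. If the averages oscillate little, this interval lies inside the one attached to the parent cube and can be dropped. The remaining intervals are controlled by the Sobolev seminorm. A limit of averages might escape all these intervals, but it is caught once we translate them up and down by a fixed amount.

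Some features of the argument have precedents. The plan of estimating the graph first, and the use of boxes of width $\ell$ and height of order $\ell^s$, come from \cite{DCM}. The closest covering argument known to us is Roueff's aggregation method \cite{Roueff}, as presented by Carvalho and Caetano \cite{CC}, in which a cover of the graph is enlarged from one scale to the next. Combined with wavelet expansions, it bounds by $n+1-s$ the Hausdorff \emph{dimension} of the graph of a \emph{continuous} function in $B^s_{p,q}$, $p\ge1$. Sorting dyadic cubes by the size of the oscillation is a familiar device in the study of dimension distortion by Sobolev maps, see \cite{Kaufman,BMT}. Lemma \ref{l:oscillation} is a standard discretization of the seminorm, and the passage from the cover to the level sets is the usual proof of the coarea inequality; we include both proofs. The optimality of the exponent $n-s$ is shown in \cite{DCM} by a separate probabilistic construction, which we do not revisit.

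\section{The full graph and preliminaries}

As in \cite{DCM}, the estimate on the level sets comes with one on the graph. For us the natural object is the set whose horizontal slices are exactly the level sets.

\begin{definition}
The \emph{full graph} of $f$ is $G(f):=\{(x,y)\in\Omega\times\R:\ x\in\{f=y\}\}$.
\end{definition}

\begin{theorem}\label{t:graph}
Under the assumptions of Theorem \ref{t:main}, $\Ha^{n+1-s}(G(f))=0$.
\end{theorem}

At a Lebesgue point the averages converge to the precise representative of $f$. Hence $G(f)$ contains the graph of that representative, and Theorem \ref{t:graph} contains \cite[Theorem 2.2]{DCM}. Both theorems follow from the next proposition, where $\ell(Q)$ is the side length of a cube $Q$ and $|\cdot|$ is the Lebesgue measure.

\begin{proposition}\label{p:cover}
Let $f$ be as in Theorem \ref{t:main} and let $\eta>0$. Then $G(f)$ can be covered by countably many boxes $Q_i\times J_i$, where $Q_i\subset\R^n$ is a cube and $J_i\subset\R$ is an interval, such that
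\[
|J_i|\ge\ell(Q_i)\quad\mbox{for all $i$}\qquad\mbox{and}\qquad\sum_i\ell(Q_i)^{n-s}|J_i|\le\eta\,.
\]
\end{proposition}

We denote by $\Ha^d_\infty(E)$ the infimum of $\sum_i({\rm diam}\,E_i)^d$ over all countable covers of $E$. For $d>0$ a cover with a small sum consists of small sets, so $\Ha^d_\infty(E)=0$ implies $\Ha^d(E)=0$. The letter $C$ stands for constants depending only on $n$, $s$, and $p$.

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:graph}]
For each integer $m\ge1$ take the cover of Proposition \ref{p:cover} with $\eta=2^{-m}$ and set $g_m:=\sum_i\ell(Q_i)^{n-s}\mathbf 1_{J_i}$. The cubes $Q_i$ for which $y\in J_i$ cover $\{f=y\}$, hence
\[
\Ha^{n-s}_\infty(\{f=y\})\le Cg_m(y)\qquad\mbox{for all $y$ and $m$.}
\]
Since $\int_\R\sum_mg_m\le1$, we have $g_m(y)\to0$ for a.e. $y$. This proves Theorem \ref{t:main}.

Next, since $|J_i|\ge\ell(Q_i)$, the box $Q_i\times J_i$ is covered by at most $2|J_i|/\ell(Q_i)$ closed cubes of $\R^{n+1}$ with side $\ell(Q_i)$. Thus $\Ha^{n+1-s}_\infty(G(f))\le C2^{-m}$ for every $m$, which proves Theorem \ref{t:graph}.
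\end{proof}

It remains to prove Proposition \ref{p:cover}. We first fix some notation.

\subsection{The seminorm and dyadic cubes}
The space $W^{s,p}(\Omega)$ consists of the $f\in L^p(\Omega)$ for which
\[
[f]_{s,p}^p:=\int_\Omega\int_\Omega\frac{|f(u)-f(v)|^p}{|u-v|^{n+sp}}\,du\,dv<\infty\,.
\]
Dyadic cubes are the sets $2^{-j}(z+[0,1)^n)$ with $j\in\Z$ and $z\in\Z^n$. For such a cube $Q$, we let $3Q$ be the union of $Q$ and its $3^n-1$ neighbors of the same size.

Countably many dyadic cubes $R$ with $3R\subset\Omega$ cover $\Omega$. Splitting $\eta$ among them, we see that it suffices to prove Proposition \ref{p:cover} for $G(f)\cap(R\times\R)$ in place of $G(f)$. From now on we fix one such $R$. We denote by $\D$ the family of dyadic cubes contained in $R$, and by $\D_j$ the subfamily of those with side $2^{-j}$.

\section{Oscillation estimate}

For $Q\in\D$ let $I_Q$ be the smallest closed interval containing the averages
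\[
\bigl\{f_{x,r}:\ x\in Q,\ \tfrac12\ell(Q)\le r\le\ell(Q)\bigr\}\,.
\]
All the balls involved lie in $3Q\subset3R\subset\Omega$. The following lemma is the only place where the Sobolev regularity is used.

\begin{lemma}\label{l:oscillation}
We have $\sum_{Q\in\D}\ell(Q)^{n-sp}|I_Q|^p\le C[f]_{s,p}^p$.
\end{lemma}

\begin{proof}
If $B$ and $B'$ are two of the balls in the definition of $I_Q$, the difference of the corresponding averages is the average of $f(u)-f(v)$ over $B\times B'$. Jensen's inequality therefore gives
\[
|I_Q|^p\le C\ell(Q)^{-2n}\int_{3Q}\int_{3Q}|f(u)-f(v)|^p\,du\,dv\,.
\]
Multiplying by $\ell(Q)^{n-sp}$ and summing, we get
\[
\sum_{Q\in\D}\ell(Q)^{n-sp}|I_Q|^p\le C\int_\Omega\int_\Omega|f(u)-f(v)|^p\sum_{Q\in\D:\ u,v\in3Q}\ell(Q)^{-n-sp}\,du\,dv\,.
\]
For $u\ne v$, the inner sum involves at most $3^n$ cubes of each size, and only cubes with $\ell(Q)\ge|u-v|/(3\sqrt n)$. Summing a geometric series, we bound it by $C|u-v|^{-n-sp}$.
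\end{proof}

\section{Proof of Proposition \ref{p:cover}}

Let $\lambda>0$, and let $k$ be an integer so large that $2^{-k}\le\ell(R)$ and $2^{-k(1-s)}\le\lambda$. We only consider cubes $Q\in\D_j$ with $j\ge k$. Set
\[
a:=\frac1{2^s-1}\,,\qquad\mbox{so that}\quad a>1\quad\mbox{and}\quad1+a=2^sa\,,
\]
and enlarge $I_Q$ to the interval
\[
J_Q:=\bigl\{t\in\R:\ {\rm dist}\,(t,I_Q)\le a\lambda\ell(Q)^s\bigr\}\,.
\]
By the choice of $k$,
\begin{equation}\label{e:length}
|J_Q|=|I_Q|+2a\lambda\ell(Q)^s>2\lambda\ell(Q)^s\ge\ell(Q)\,.
\end{equation}
Call $Q$ \emph{light} if $|I_Q|\le\lambda\ell(Q)^s$ and \emph{heavy} otherwise. Let $\mathcal S$ consist of all the cubes of $\D_k$ and all the heavy cubes of $\bigcup_{j>k}\D_j$. With $\varepsilon:=\lambda2^{-ks}$, our boxes are
\begin{equation}\label{e:boxes}
Q\times(J_Q+\varepsilon)\quad\mbox{and}\quad Q\times(J_Q-\varepsilon)\,,\qquad Q\in\mathcal S\,.
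\end{equation}
By \eqref{e:length}, their heights are at least $\ell(Q)$, as required.

\subsection{The boxes cover the full graph}
Fix $(x,y)\in G(f)$ with $x\in R$. For $j\ge k$ let $Q^j$ be the cube of $\D_j$ containing $x$, and set
\[
U:=\bigcup_{j\ge k}J_{Q^j}\,.
\]
Consecutive intervals $I_{Q^j}$ and $I_{Q^{j+1}}$ share the point $f_{x,2^{-j-1}}$, so $U$ is an interval. It contains $f_{x,r}$ for all $0<r\le2^{-k}$, hence $y\in\overline U$ by Definition \ref{d:level}. Moreover $|U|\ge|J_{Q^k}|>2\varepsilon$ by \eqref{e:length}. It follows that
\begin{equation}\label{e:shift}
y-\varepsilon\in U\qquad\mbox{or}\qquad y+\varepsilon\in U\,.
\end{equation}
Indeed, an interval which has $y$ in its closure and misses both points is contained in $(y-\varepsilon,y+\varepsilon)$.

Suppose now that $Q^{j+1}$ is light. Then every point of $J_{Q^{j+1}}$ lies within distance
\[
|I_{Q^{j+1}}|+a\lambda2^{-(j+1)s}\le(1+a)\lambda2^{-(j+1)s}=a\lambda2^{-js}
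\]
of the point $f_{x,2^{-j-1}}\in I_{Q^j}$. In other words, $J_{Q^{j+1}}\subset J_{Q^j}$. By induction on $j$, each $J_{Q^j}$ is therefore contained in some $J_{Q^i}$ with $k\le i\le j$ and $Q^i\in\mathcal S$. Together with \eqref{e:shift}, this shows that $(x,y)$ belongs to one of the boxes \eqref{e:boxes}.

\subsection{The cover is small}
Write $\ell=\ell(Q)$. If $Q$ is light, \eqref{e:length} gives
\[
\ell^{n-s}|J_Q|\le(1+2a)\lambda|Q|\,.
\]
If $Q$ is heavy, then $|I_Q|/(\lambda\ell^s)>1$ and, since $p\ge1$,
\[
\ell^{n-s}|J_Q|\le(1+2a)\,\ell^{n-s}|I_Q|\left(\frac{|I_Q|}{\lambda\ell^s}\right)^{p-1}=(1+2a)\lambda^{1-p}\ell^{n-sp}|I_Q|^p\,.
\]
The light cubes of $\mathcal S$ all belong to $\D_k$, which is a partition of $R$. Thus
\[
\sum_{Q\in\mathcal S}\ell(Q)^{n-s}|J_Q|\le(1+2a)\Bigl(\lambda|R|+\lambda^{1-p}\sum_{j\ge k}\sum_{Q\in\D_j}\ell(Q)^{n-sp}|I_Q|^p\Bigr)\,.
\]
By Lemma \ref{l:oscillation}, the double sum is the tail of a convergent series, whose terms do not depend on $\lambda$ or $k$. Choosing first $\lambda$ small and then $k$ large, we make the right hand side at most $\eta/2$. Each $Q\in\mathcal S$ contributes two boxes to \eqref{e:boxes}, so the proof is complete. \qed

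\end{document}
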